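\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\allowdisplaybreaks
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\II}{\mathsf I}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\Pe}{\overline P_e}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\avg}[1]{\langle#1\rangle}
\title{Universal Decoding for Gaussian MIMO--ISI\\ without Gain or Smoothness Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a closed-form decoder for Gaussian multiple-input multiple-output channels with intersymbol interference and spherical random codes. It attains the error exponent of informed maximum-likelihood decoding for every channel sequence whose memory is sublinear in the blocklength. The taps and the spatial noise covariance are arbitrary, the signal-to-noise ratio may grow at any speed, and the decoder is not told the memory. No decoder has this property for linear memory. The score is a penalized log-determinant of the residual left when sliding windows of the candidate are regressed on sliding windows of the output. Its loss is a vanishing fraction of the number of antennas plus the mutual information rate. The result holds for cyclic and linear convolution, and in the cyclic case for unknown colored noise. One deterministic codebook serves the whole unbounded family of white-noise channels. This removes the regularity hypothesis from a theorem of Elkayam and Feder. We also show that their frequency-block decoder remains universal with arbitrarily slowly growing blocks. In contrast, the finite-tap generalized likelihood-ratio decoder has a strictly smaller exponent on every scalar channel with at least two nonzero taps, at every rate below the mutual information.
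\end{abstract}

\section{Introduction}
Maximum-likelihood (ML) decoding of a Gaussian multiple-input multiple-output (MIMO) channel with intersymbol interference (ISI) requires the tap matrices and the noise covariance. A universal decoder must reach the same error exponent without them. We ask for which sequences of channels this is possible when the codewords are independent and uniform on a sphere. Our answer is that it suffices for the memory $L$ to be $o(n)$, where $n$ is the blocklength, and that this range cannot be enlarged.

The closest result is that of Elkayam and Feder~\cite{ef}. They divide the spectrum of a cyclic channel into $B$ blocks and minimize a weighted sum of residual log-determinants. Their decoder attains the ML exponent if $B^2\log n=o(n)$ and the derivative of the whitened frequency response is uniformly $o(B)$. When the whitened taps have a bounded sum of norms, this permits $L^2\log n=o(n)$. They ask whether shorter blocks suffice, whether one codebook can serve a continuous channel family, and whether the finite-tap generalized likelihood-ratio test (GLRT) is universal.

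Earlier work also restricts the size of the taps. Feder and Lapidoth~\cite{fl} merge the ML decoders of a grid of channels. They obtain universal decoders and deterministic codes for Gaussian ISI, uniformly over bounded sets of tap vectors of fixed length. Farkas~\cite{farkas} treats $O(\log n)$ polynomially bounded taps. Merhav~\cite{merhav} used Gaussian backward channels to construct universal metrics. Huleihel and Merhav~\cite{hm} developed that approach for scalar ISI with absolutely summable taps and memory $o(\sqrt n)$. The merging rule of~\cite{ef-pep} competes with a family of equalize-and-decode rules over a compact set of taps. Lapidoth and Telatar~\cite{lt} showed that the GLRT achieves the same rates as ML. Determinants of empirical MIMO covariances appear as rate functions in~\cite{lf}.

A bound on the taps is a real restriction even when the exponent stays finite. A long filter can have a very large gain on a narrow band that carries all of the information. A grid at the noise level over the corresponding ball of tap vectors is then superexponentially large, and a block approximation has an error far above the noise. Section~\ref{sec:discussion} gives an example.

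We keep the residual determinant of~\cite{ef}, but form it from overlapping time windows. Such windows describe a finite filter exactly, so no approximation error is multiplied by the gain. The window length is chosen by a penalty, in the spirit of~\cite{rissanen}. The main task is to show that an independent competitor rarely has a small residual, and two observations accomplish it. First, each output window is a linear function of a longer window of the input and the noise. Regressing on the latter removes the channel from the problem and leaves a question about predicting white noise. Second, the prediction filters can be counted by the logarithmic integral of their response instead of by their norm. This count is a matrix packing analogue of the volume computation of Chern and Vaaler for polynomials of bounded Mahler measure~\cite{cv}. The same count yields the deterministic codebook.

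Section~\ref{sec:model} contains the model and the results, including answers to the three questions of~\cite{ef}. Section~\ref{sec:tools} collects general tools, and Section~\ref{sec:score} analyzes the score. Section~\ref{sec:universality} proves universality. Section~\ref{sec:other} treats linear memory and the two other decoders.

\subsection*{Notation and preliminaries}
Logarithms are natural. The norm $\norm\cdot$ is Euclidean for vectors and sequences and is the operator norm for matrices. We write $A\preceq B$ if $B-A$ is positive semidefinite, and $\CN$ for a proper complex Gaussian law. The letter $C$ denotes numerical constants that may change from line to line.

Let $\avg f=(2\pi)^{-1}\int_0^{2\pi}f(\omega)\,d\omega$ and $\omega_k=2\pi k/n$. A \emph{filter} of degree at most $d$ is a matrix function $F(\omega)=\sum_{\ell=0}^dF_\ell e^{-\mathrm i\ell\omega}$. Put
\[
 \norm F_\infty=\sup_\omega\norm{F(\omega)},\qquad
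 \II(F)=\avg{\log\det(I+FF^*)}.
\]
The function $\log(1+x^2)$ is $1$-Lipschitz. By Weyl's inequality for singular values, matrices with at most $q$ rows therefore satisfy
\begin{equation}\label{eq:lip}
 |\log\det(I+Z_1Z_1^*)-\log\det(I+Z_2Z_2^*)|\le q\norm{Z_1-Z_2}.
\end{equation}
Throughout, $\sigma=1/(1+\rho)$ and $\varphi(\mu)=1-\mu+\log\mu\le0$.

\section{Model and Main Results}\label{sec:model}
\subsection{Channel and random-coding conventions}
There are $t$ transmit and $s$ receive antennas. Put $r=t+s$ and $N=nt$. The channel $\theta$ has memory $L<n$, taps $\mathsf H_\ell\in\CC^{s\times t}$ and noise covariance $\Sigma\succ0$:
\begin{equation}\label{eq:channel}
 Y_\tau=\sum_{\ell=0}^L\mathsf H_\ell X_{\tau-\ell}+\Sigma^{1/2}W_\tau,
 \qquad \tau=1,\ldots,n,
\end{equation}
where the $W_\tau$ are independent $\CN(0,I_s)$. In the \emph{cyclic} model the indices are taken modulo $n$. In the \emph{linear} model $X_\tau=0$ for $\tau\le0$. A statement applies to each model unless one is named.

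The codebook has $M=e^{nR}\ge2$ independent words with law $Q$, the uniform law on $\{\norm x^2=N\}$. Any other power can be absorbed into the taps. Messages are equiprobable, ties are broken uniformly, and we suppress the rounding of $M$. Write $\Pe(D,\theta)$ for the ensemble-average error of a decoder $D$. For a channel sequence $\theta=(\theta_n)$, put
\[
 \underline E(D,\theta)=\liminf_{n\to\infty}-\frac1n\log\Pe(D,\theta_n)\in[0,+\infty].
\]
The decoders that we analyze are unchanged when all $y_\tau$ are multiplied by one invertible matrix. We may therefore whiten the noise and identify $\theta$ with the filter $H(\omega)=\Sigma^{-1/2}\sum_\ell\mathsf H_\ell e^{-\mathrm i\ell\omega}$.

The mutual information rate for white Gaussian input is $I_\theta=\II(H)$. Gallager's exponent for a power shell~\cite[Ch.~7]{gallager} (see~\cite{sw} for MIMO) takes the form
\begin{equation}\label{eq:E}
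 E_\theta(R)=\max_{0\le\rho\le1}\ \max_{\sigma\le\mu\le1}
 \Bigl\{t(1+\rho)\varphi(\mu)+\rho\,\II\bigl(\sqrt{\sigma/\mu}\,H\bigr)-\rho R\Bigr\}.
\end{equation}
The first two terms sum to at most $I_\theta$. The choice $\rho=\mu=1$ gives at least $I_\theta/2-R$, by concavity of the logarithm. Hence
\begin{equation}\label{eq:EI}
 0\le E_\theta(R)\le I_\theta\le2\bigl(E_\theta(R)+R\bigr).
\end{equation}

\subsection{The decoder}
For a window length $K$ and $K\le\tau\le n$, stack $x_\tau,\ldots,x_{\tau-K+1}$ into $\mathbf x_\tau\in\CC^{tK}$, and define $\mathbf y_\tau\in\CC^{sK}$ in the same way. Let
\begin{equation}\label{eq:score}
 R_K(x,y)=\min_{\Gamma}\frac1n\sum_{\tau=K}^n
 (\mathbf x_\tau-\Gamma\mathbf y_\tau)(\mathbf x_\tau-\Gamma\mathbf y_\tau)^*,
 \qquad J_K(x,y)=-\frac nK\log\det R_K(x,y).
\end{equation}
The minimum is in the order $\preceq$ and is attained by least squares. We set $J_K=+\infty$ if $R_K$ is singular. On the sphere $\tr R_K\le tK$, so $J_K\ge0$.

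Let $\alpha_0>0$ be a small numerical constant, fixed in Lemma~\ref{lem:competitor}. For a nonempty set $\mathcal K$ of integers in $[1,\alpha_0n/r]$, the decoder $D_{\mathcal K}$ selects the codeword that maximizes
\begin{equation}\label{eq:decoder}
 \max_{K\in\mathcal K}\frac{rn+J_K(x,y)}{1+\eps_K},\qquad \eps_K=(rK/n)^{1/3}.
\end{equation}
For $\mathcal K=\{K\}$ it simply minimizes $\det R_K$. We write $D_*$ when $\mathcal K$ contains all the admissible lengths. This decoder depends only on $n$, $t$ and $s$.

\subsection{Main results}
A channel sequence has \emph{sublinear effective memory} if there are filters $\widetilde H_n$ of degree $o(n)$ with $\norm{H_n-\widetilde H_n}_\infty\to0$. Every sequence with $L_n=o(n)$ qualifies, whatever its taps and covariances.

So does every sequence with $\norm{H_n'}_\infty=o(n)$. Indeed, convolving $H$ with a Jackson kernel of degree at most $\ell$ gives a filter of degree at most $\ell$ within distance $C\norm{H'}_\infty/\ell$. The hypotheses of~\cite[Thm.~1]{ef} force $\norm{H_n'}_\infty=o(\sqrt{n/\log n})$, so all of its channels are included.

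\begin{theorem}[Universality]\label{thm:main}
Fix $t$, $s$ and $R$. Every channel sequence with sublinear effective memory satisfies
\[
 \underline E(D_*,\theta)=\underline E(\ML,\theta)=\liminf_{n\to\infty}E_{\theta_n}(R).
\]
\end{theorem}

\begin{theorem}[Uniform finite-length bound]\label{thm:finite}
Let $n,t,s,R$ and the channel be arbitrary. If $\mathcal K$ contains a length $K\ge2L$, then $D=D_{\mathcal K}$ and $D=\ML$ both satisfy
\begin{equation}\label{eq:finite}
 \Bigl|-\frac1n\log\Pe(D,\theta)-E_\theta(R)\Bigr|
 \le C\Bigl(\frac LK+\eps_K\Bigr)(r+I_\theta).
\end{equation}
In particular, if $\beta=r(L+1)/n$ is at most a numerical constant $\beta_0>0$, the left side is at most $C\beta^{1/4}(r+I_\theta)$ for $D_*$ and for ML.
\end{theorem}
\noindent\emph{Proofs:} See Section~\ref{sec:proof-main}.

\begin{theorem}[One codebook]\label{thm:code}
With probability at least $1-1/n$, the random codebook $\mathcal C$ satisfies
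\[
 -\frac1n\log P_e(\mathcal C,D_*,\theta)\ge E_\theta(R)-C\beta^{1/4}(r+I_\theta)
\]
simultaneously for all channels with $\beta=r(L+1)/n\le\beta_0$. Thus, for fixed $t,s,R$, one deterministic sequence of codebooks has exponent at least $\underline E(\ML,\theta)$ under $D_*$ for every sequence in Theorem~\ref{thm:main}.
\end{theorem}
\noindent\emph{Proof:} See Section~\ref{sec:proof-code}.

\begin{theorem}[Colored noise]\label{thm:color}
Fix $t,s,R$ and a continuous $2\pi$-periodic function $\Sigma(\omega)\succ0$, unknown to the receiver. In the cyclic model, let the unitary discrete Fourier transform (DFT) of the noise have independent $\CN(0,\Sigma(\omega_k))$ components. For $L_n=o(n)$ and arbitrary taps, $\underline E(D_*,\theta)=\underline E(\ML,\theta)$.
\end{theorem}
\noindent\emph{Proof:} See Section~\ref{sec:proof-color}.

\begin{theorem}[Linear memory]\label{thm:converse}
Fix $t$, $s$ and $\alpha\in(0,1)$. There is a rate $R$ with the following property. For every sequence of decoders $D$ that do not depend on the channel, some sequence of cyclic channels with $L_n\le\alpha n$ and $\Sigma=I$ has $\underline E(\ML,\theta)>0$ and $\liminf_n\Pe(D,\theta_n)>0$.
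\end{theorem}
\noindent\emph{Proof:} See Section~\ref{sec:converse}.

We next recall the decoder $D_J$ of~\cite{ef}. Split the DFT coordinates into $B$ consecutive blocks of lengths $m_i\asymp n/B$, with input and output matrices $\widehat X_i,\widehat Y_i$. Let $\widehat R_i=\min_\Gamma(\widehat X_i-\Gamma\widehat Y_i)(\widehat X_i-\Gamma\widehat Y_i)^*$. Then $D_J$ minimizes $\sum_i(m_i-r)\log\det\widehat R_i$.

\begin{theorem}[Short frequency blocks]\label{thm:blocks}
Fix $t,s,R$. In the cyclic model, if $B=o(n)$ and $\norm{H_n'}_\infty=o(B)$, then $\underline E(D_J,\theta)=\underline E(\ML,\theta)$.
\end{theorem}
\noindent\emph{Proof:} See Section~\ref{sec:blocks}.

For a scalar cyclic channel, the GLRT of order $L'$ minimizes
\begin{equation}\label{eq:glrt}
 \Delta(x,y)=\min_{\deg F\le L'}\frac1n\sum_k|\widehat y_k-F(\omega_k)\widehat x_k|^2,
\end{equation}
whether or not the noise variance is known.

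\begin{theorem}[The GLRT is not universal]\label{thm:glrt}
Fix a scalar cyclic channel with at least two nonzero taps, an order $L'\ge L$, and a rate $0<R<I_\theta$. Then
\[
 \limsup_{n\to\infty}-\frac1n\log\Pe(\mathrm{GLRT},\theta)<E_\theta(R)=\underline E(\ML,\theta).
\]
\end{theorem}
\noindent\emph{Proof:} See Section~\ref{sec:glrt}.

\subsection{Proof roadmap}
We compare both decoders with~\eqref{eq:E}. Lemma~\ref{lem:ml} bounds the ML error from below. Lemma~\ref{lem:true} shows that the transmitted word has a large score, at a relative cost $L/K$. Lemma~\ref{lem:competitor} shows that competitors rarely do, at a relative cost $\eps_K$. The gain enters these costs only through $I_\theta$, which~\eqref{eq:EI} bounds in terms of the exponent itself.

\section{General Tools}\label{sec:tools}
\subsection{Gaussian channels with spherical inputs}
\begin{lemma}[Gaussian comparison, {\cite[Sec.~III-D]{ef}}]\label{lem:compare}
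Suppose two channels add $\CN(0,I)$ noise to output means that differ in norm by at most $\Delta$ for every codeword. For every $\nu>1$, the errors of a fixed decoder satisfy $e_1\le e^{(\nu-1)\Delta^2}e_2^{1-1/\nu}$. So do the two ML errors. This holds for a fixed codebook and on ensemble average. If $\Delta^2=o(n)$, the corresponding exponents are equal.
\end{lemma}

The next lemma is a form of the ensemble tightness of Gallager's bound~\cite{gallager73}. What we need from it is a remainder that does not depend on the gains.

\begin{lemma}[ML lower bound]\label{lem:ml}
Let $Y=\mathbf HX+W$, where $\mathbf H$ is any matrix with $N$ columns and $W\sim\CN(0,I)$. Put
\begin{equation}\label{eq:calE}
 \mathcal E=\max_{0\le\rho\le1}\ \max_{\sigma\le\mu\le1}
 \Bigl\{N(1+\rho)\varphi(\mu)+\rho\log\det\Bigl(I+\frac\sigma\mu\mathbf H^*\mathbf H\Bigr)-\rho\log M\Bigr\}.
\end{equation}
If $N$ exceeds a numerical constant, then $\Pe(\ML)\ge\exp(-\mathcal E-C\sqrt N)$.
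\end{lemma}
\noindent\emph{Proof idea.} Change to a tilted Gaussian law whose relevant variances are bounded for all gains, and normalize its input onto the sphere. Among the codewords that are typical with a given output, at most one is decoded correctly. Appendix~\ref{app:ml} gives the proof.

\begin{lemma}[A spherical moment]\label{lem:moment}
Let $X\sim Q$ and $W\sim\CN(0,I_{N'})$ be independent. For $\rho\ge0$ and $\mu>0$, put $\xi=(\sqrt\mu X,\sqrt\sigma W)$. If $0\preceq\Pi\preceq I$ and $\tr\Pi\le N$, then
\[
 \EE e^{\rho\,\xi^*\Pi\xi}\le e\sqrt N\,e^{\rho\mu N-N\varphi(\mu)}.
\]
\end{lemma}
\begin{proof}
Write $\rho\xi^*\Pi\xi=\rho\mu N+(1-\sigma)\norm W^2-\rho\xi^*(I-\Pi)\xi$, and absorb the middle term into the density of $W$. The expectation becomes $e^{\rho\mu N}(1+\rho)^{N'}\EE\phi(X)$, where
\[
 \phi(x)=\EE e^{-\rho\,\xi_x^*(I-\Pi)\xi_x},\qquad \xi_x=(\sqrt\mu x,W).
\]
Gaussian integration shows that $\phi(x)$ is a constant times $e^{-x^*Sx}$ with $S\succeq0$. It is nonincreasing along rays, so its average on the sphere is at most its average on the ball. Therefore
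\[
 \EE\phi(X)\le\frac{N!}{(\pi N)^N}\int e^{\mu N-\mu\norm x^2}\phi(x)\,dx
 =\frac{N!\,e^{\mu N}}{(\mu N)^N}\det\bigl(I+\rho(I-\Pi)\bigr)^{-1}.
\]
Since $1+\rho a\ge(1+\rho)^a$ on $[0,1]$, the determinant is at least $(1+\rho)^{\tr(I-\Pi)}\ge(1+\rho)^{N'}$. Finally, $N!\le e\sqrt N(N/e)^N$.
\end{proof}

\subsection{Counting filters by their logarithmic integral}
We first record two classical determinant bounds. The second is Szeg\H o's.

\begin{lemma}[Circulant and Toeplitz determinants]\label{lem:det}
Let $F$ be a filter with at most $q$ rows and degree at most $d$, and let $m\ge1$. Let $\mathcal F$ be the convolution matrix that maps $m+d$ consecutive inputs to the $m$ outputs they determine. Then
\begin{align}
 \sum_{k=0}^{m-1}\log\det(I+FF^*)(2\pi k/m)&\le m\,\II(F)+2qd\log2,\label{eq:circulant}\\
 \log\det(I+\mathcal F\mathcal F^*)&\ge m\,\II(F).\label{eq:szego}
\end{align}
\end{lemma}
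\begin{proof}
Put $f=I+FF^*$. Its determinant is a positive trigonometric polynomial of degree at most $qd$. By the Fej\'er--Riesz theorem it equals $e^{\II(F)}\prod_{j\le qd}|1-z_je^{\mathrm i\omega}|^2$ with $|z_j|<1$. Now~\eqref{eq:circulant} follows from $\prod_k|1-z_je^{2\pi\mathrm ik/m}|=|1-z_j^m|\le2$.

The matrix $I+\mathcal F\mathcal F^*$ is the compression of multiplication by $f$ to $m$ consecutive Fourier modes. Let $e_j$ be an orthonormal eigenbasis of this compression. Jensen's inequality gives $\log\avg{e_j^*fe_j}\ge\avg{e_j^*(\log f)e_j}$, and the right sides sum to $m\avg{\tr\log f}$.
\end{proof}

\begin{lemma}[Weighted packing bound]\label{lem:net}
Let $d\ge1$ and $0<\delta\le1$. Let $\mathcal N$ be a set of $q\times q$ filters of degree at most $d$, with pairwise distances at least $\delta$ in $\norm\cdot_\infty$. Then
\[
 \sum_{F\in\mathcal N}e^{-8qd\,\II(F)}\le(8/\delta)^{8q^2d}.
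\]
\end{lemma}
\begin{proof}
Let $V$ be the volume of the operator-norm unit ball of $\CC^{q\times q}$. We use the identity (see~\cite{hua})
\[
 \int_{\CC^{q\times q}}\det(I+ZZ^*)^{-2q}\,dZ=V.
\]
To verify it, recall that Lebesgue measure induces a multiple of $\prod_{i<j}(a_i-a_j)^2\,da$ on the eigenvalues of $ZZ^*$. The substitution $b_j=a_j/(1+a_j)$ turns $\prod_j(1+a_j)^{-2q}\prod_{i<j}(a_i-a_j)^2\,da$ into $\prod_{i<j}(b_i-b_j)^2\,db$ on $[0,1)^q$.

Thus $V^{-1}\det(I+ZZ^*)^{-2q}\,dZ$ is a probability measure. By~\eqref{eq:lip}, it gives the open ball of radius $\delta/4$ about $Z$ a mass of at least
\[
 \bigl(\delta/(4e^{1/4})\bigr)^{2q^2}\det(I+ZZ^*)^{-2q}.
\]
Sample each filter at $4d$ equally spaced frequencies, starting at zero. Bernstein's inequality bounds the derivative of $e^{\mathrm id\omega/2}F(\omega)$ by $(d/2)\norm F_\infty$, so some sample has norm at least $(1-\pi/8)\norm F_\infty$. Applied to differences, this shows that the products of the $4d$ balls about the samples are disjoint for distinct members of $\mathcal N$. By~\eqref{eq:circulant}, the product belonging to $F$ has product measure at least
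\[
 \bigl(\delta/(4\sqrt2\,e^{1/4})\bigr)^{8q^2d}e^{-8qd\,\II(F)}.
\]
These masses sum to at most one, and $4\sqrt2\,e^{1/4}<8$.
\end{proof}

A maximal set with this separation is countable and lies within distance $\delta$ of every filter. We call it a $\delta$-net. Rectangular filters are covered by padding with zeros.

\section{Analysis of the Universal Score}\label{sec:score}
In this section $X\sim Q$ is the transmitted word and $Y$ is the whitened output.

\subsection{The transmitted word}
\begin{lemma}[Transmitted score]\label{lem:true}
If $K>L$, $\rho>0$ and $\mu>0$, then
\[
 \EE e^{-\rho J_K(X,Y)}\le e\sqrt N\exp\Bigl\{-N(1+\rho)\varphi(\mu)
 -\rho n\Bigl(1-\frac LK\Bigr)\II\bigl(\sqrt{\sigma/\mu}\,H\bigr)\Bigr\}.
\]
\end{lemma}
\begin{proof}
The $K-L$ most recent outputs of a window depend only on inputs in that window. Write them as $\mathbf y'_\tau=\mathcal H\mathbf x_\tau+\mathbf w'_\tau$, where $\mathcal H$ is the convolution matrix of $H$. Put $\Lambda=\mu I+\sigma\mathcal H^*\mathcal H$ and $\Gamma=\sigma\Lambda^{-1}\mathcal H^*$. Then
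\begin{equation}\label{eq:isometry}
 \Lambda^{1/2}(\mathbf x_\tau-\Gamma\mathbf y'_\tau)
 =O\begin{pmatrix}\sqrt\mu\,\mathbf x_\tau\\ \sqrt\sigma\,\mathbf w'_\tau\end{pmatrix},
 \qquad O=\Lambda^{-1/2}\bigl[\sqrt\mu\,I,\ -\sqrt\sigma\,\mathcal H^*\bigr],\qquad OO^*=I_{tK}.
\end{equation}
With $\xi$ as in Lemma~\ref{lem:moment}, the squared norm of this vector is $\xi^*\Pi_\tau\xi$. Here $\Pi_\tau$ is an orthogonal projection of rank $tK$ supported on the coordinates of the window. Each coordinate lies in at most $K$ windows. Hence $\Pi=K^{-1}\sum_\tau\Pi_\tau$ satisfies $0\preceq\Pi\preceq I$ and $\tr\Pi\le N$.

Minimality in~\eqref{eq:score} gives $\tr(\Lambda R_K)\le(K/n)\xi^*\Pi\xi$. We also have $\log\det R_K\le\tr(\Lambda R_K)-\log\det\Lambda-tK$. Bounding $\log\det\Lambda$ by~\eqref{eq:szego}, we obtain
\begin{equation}\label{eq:pathwise}
 -J_K(X,Y)\le\xi^*\Pi\xi-N-N\log\mu-n(1-L/K)\,\II\bigl(\sqrt{\sigma/\mu}\,H\bigr).
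\end{equation}
Lemma~\ref{lem:moment} completes the proof.
\end{proof}

\subsection{Prediction of white noise}
The next lemma bounds what can be gained by fitting a long autoregression to white noise. The coefficients of the autoregression are unrestricted.

\begin{lemma}[Fitted autoregressions]\label{lem:white}
Let $u_1,\ldots,u_n$ be independent $\CN(0,I_q)$. Let $d\ge1$ and $m=n-4d$, and suppose $\delta=24qd/n\le1/4$. For a $q\times q$ filter $A$ of degree at most $3d$, let $\mathcal Au=(\sum_\ell A_\ell u_{\tau-\ell})_{3d<\tau\le n-d}$. Put
\[
 \Psi(u)=\norm u^2+\sup_A\bigl\{m\log|\det A_0|^2-\norm{\mathcal Au}^2\bigr\}.
\]
Then $\log\EE e^{(1-2\delta)\Psi(u)}\le Cnq\,\delta\log(1/\delta)$.
\end{lemma}
\begin{proof}
Take a $\delta$-net $\mathcal N$ of these filters. For $F\in\mathcal N$, define $\mathcal F$ in the same way as $\mathcal A$, and put
\[
 \ell(F)=\avg{\log\det(\delta I+FF^*)}\ge\II(F)+q\log\delta.
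\]
Given $A$, choose $F\in\mathcal N$ within distance $\delta$. We use $(a+\delta b)^2\le(1+\delta)(a^2+\delta b^2)$ twice. Applied to singular values, together with Jensen's formula for the polynomial $\det\sum_\ell A_\ell z^\ell$, it gives
\[
 \log|\det A_0|^2\le\avg{\log\det AA^*}\le q\delta+\ell(F).
\]
Applied to $\norm{\mathcal Fu}\le\norm{\mathcal Au}+\delta\norm u$, it gives $\norm{\mathcal Au}^2\ge\norm{\mathcal Fu}^2/(1+\delta)-\delta\norm u^2$. Put $\kappa=(1-2\delta)/(1+\delta)$. Since $(1-2\delta)(1+\delta)\le1-\delta$, we get
\[
 e^{(1-2\delta)\Psi(u)}\le e^{mq\delta}\sum_{F\in\mathcal N}
 \exp\bigl\{(1-2\delta)m\ell(F)+(1-\delta)\norm u^2-\kappa\norm{\mathcal Fu}^2\bigr\}.
\]
The matrix $\mathcal F$ has size $mq\times nq$. Gaussian integration and~\eqref{eq:szego}, applied to $F/\sqrt\delta$, give
\begin{align*}
 \EE e^{(1-\delta)\norm u^2-\kappa\norm{\mathcal Fu}^2}
 &=\det(\delta I+\kappa\mathcal F^*\mathcal F)^{-1}
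 =\delta^{-4dq}\det(\delta I+\kappa\mathcal F\mathcal F^*)^{-1}\\
 &\le\delta^{-4dq}\kappa^{-mq}e^{-m\ell(F)}.
\end{align*}
Consequently
\[
 \EE e^{(1-2\delta)\Psi(u)}\le e^{mq\delta}\kappa^{-mq}\delta^{-4dq-2\delta mq}
 \sum_{F\in\mathcal N}e^{-2\delta m\,\II(F)}.
\]
As $m\ge n/2$, we have $2\delta m\ge24qd$. Lemma~\ref{lem:net} with degree $3d$ bounds the sum by $(8/\delta)^{24q^2d}=(8/\delta)^{\delta nq}$. The claim follows because $4d\le\delta n$ and $-\log\kappa\le C\delta$.
\end{proof}

\subsection{Independent competitors}
The exponential moment of a competitor's score depends on $y$. Outputs for which it is large must be rarer than ML errors, so we bound a high power of it. For an integer $d\ge1$, put $\eta_d=\eps_d/16$ and
\[
 \overline J_d(x,y)=\max_{K\le d}J_K(x,y),\qquad
 Z_d(y)=\EE_{X'\sim Q}\,e^{(1-\eta_d)\overline J_d(X',y)}.
\]

\begin{lemma}[Competitor moment]\label{lem:competitor}
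If $\alpha_0$ is small enough and $L\le d\le\alpha_0n/r$, then $\EE\,Z_d(Y)^{1/\eta_d}\le e^{rn}$ for every channel of memory $L$.
\end{lemma}
\begin{proof}
Write $\eta=\eta_d$ and $p=\lceil1/\eta\rceil$. Take independent standard Gaussian words $G^0,\ldots,G^p$ and put $X^i=\sqrt N\,G^i/\norm{G^i}$. Let $X^0$ be transmitted. Then
\begin{equation}\label{eq:replica}
 \EE\,Z_d(Y)^p=\EE\exp\Bigl\{(1-\eta)\sum_{i=1}^p\overline J_d(X^i,Y)\Bigr\}.
\end{equation}
Put $v_\tau=(G^0_\tau,W_\tau)$, extended beyond time $n$ by independent standard Gaussians. The vectors
\[
 u_\tau=(G^1_\tau,\ldots,G^p_\tau,v_{\tau+d}),\qquad 1\le\tau\le n,
\]
are independent $\CN(0,I_q)$ with $q=pt+r\le2pr$. Let $m$ and $\delta$ be as in Lemma~\ref{lem:white}. Since $p\le17/\eps_d$ and $rd/n=\eps_d^3$, we have $\delta\le C\eps_d^2$. For small $\alpha_0$, that lemma therefore applies and gives
\begin{equation}\label{eq:small}
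 \EE e^{(1-2\delta)\Psi(u)}\le e^{p\eta rn},\qquad\text{while}\qquad 1-\eta\le(1-2\delta)m/n.
\end{equation}

For $1\le i\le p$, regress $G^i_\tau$ on $u_{\tau-1},\ldots,u_{\tau-3d}$ over the $m$ times $3d<\tau\le n-d$. Let $m\Omega_i$ be the sum of the outer products of the least-squares residuals. We claim that
\begin{equation}\label{eq:chain}
 \det R_K(G^i,Y)\ge\det\bigl((m/n)\Omega_i\bigr)^K\qquad\text{for every }K\le d.
\end{equation}
By successive Schur complements, the left side is a product of $K$ determinants. The $j$th matrix, for $0\le j<K$, is $1/n$ times the sum of the outer products of the residuals of $G^i_{\tau-j}$ on $G^i_{\tau-j-1},\ldots,G^i_{\tau-K+1}$ and $\mathbf y_\tau$. Keep only the terms with $\tau'=\tau-j\in(3d,n-d]$. All these $m$ terms occur in the sum.

For these terms, $\mathbf y_\tau$ is a linear function of $v_{\tau-K-L+1},\ldots,v_\tau$, and no boundary symbol is involved. Its coefficients depend on the channel and on $\norm{G^0}$, but not on $\tau$. Since $K,L\le d$, these vectors are components of $u_{\tau'-3d},\ldots,u_{\tau'-1}$. The retained residuals thus come from one admissible choice of coefficients in the regression that defines $\Omega_i$. Each of the $K$ matrices is therefore $\succeq(m/n)\Omega_i$, which proves~\eqref{eq:chain}.

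Rescale $G^i$ to $X^i$ in~\eqref{eq:chain} and use $\log z\le z-1$. This gives
\[
 \frac mn\overline J_d(X^i,Y)\le mt\log\frac{\norm{G^i}^2}{mt}-m\log\det\Omega_i
 \le\norm{G^i}^2-mt-m\log\det\Omega_i.
\]
Now let $A$ be the filter whose $i$th output block is $\Omega_i^{-1/2}$ times the $i$th least-squares residual, and whose last $r$ outputs are $v_{\tau+d}$. Then
\[
 A_0=\operatorname{diag}(\Omega_1^{-1/2},\ldots,\Omega_p^{-1/2},I_r),\qquad
 \norm{\mathcal Au}^2\le pmt+\sum_{\tau=1}^n\norm{v_{\tau+d}}^2.
\]
If some $\Omega_i$ is singular, the same construction with $\Omega_i+\epsilon I$ and $\epsilon\downarrow0$ gives $\Psi(u)=\infty$, which has probability zero. Inserting $A$ in the definition of $\Psi$ yields
\[
 \frac mn\sum_{i=1}^p\overline J_d(X^i,Y)\le\Psi(u).
\]
Since $\overline J_d\ge0$, equations~\eqref{eq:replica} and~\eqref{eq:small} give $\EE Z_d^p\le e^{p\eta rn}$. Lyapunov's inequality, with $1/\eta\le p$, finishes the proof.
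\end{proof}

We fix $\alpha_0$ so small that, in addition, $\eps_K\le1/4$ for every admissible $K$ and Lemma~\ref{lem:ml} applies whenever $N\ge1/\alpha_0$.

\section{Proof of the Universality Theorems}\label{sec:universality}
\subsection{Theorems~\ref{thm:main} and~\ref{thm:finite}}\label{sec:proof-main}
\emph{The ML error.} Let $\mathbf H$ be the whitened channel matrix and let $0<c\le1$. In the cyclic model, apply~\eqref{eq:circulant} with $m=n$. In the linear model, $\mathbf H$ is a submatrix of the cyclic channel matrix of length $n+L$, so apply it with $m=n+L$. In both cases
\[
 \log\det(I+c\,\mathbf H^*\mathbf H)\le(n+L)\,\II(\sqrt c\,H)+2rL.
\]
Lemma~\ref{lem:ml} then gives
\begin{equation}\label{eq:ml-side}
 -\log\Pe(\ML,\theta)\le nE_\theta(R)+L(I_\theta+2r)+C\sqrt N.
\end{equation}

\emph{Exceptional outputs.} Fix $K\in\mathcal K$ with $K\ge2L$. Write $\eps=\eps_K$, $J=J_K(X,Y)$ and $T=rn+J$. Let $\mathcal G$ be the event that
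\[
 \log Z_d(Y)\le\eps_dT/2\qquad\text{for every }d\in\mathcal K\text{ with }d\ge K.
\]
Use $J\ge0$, Lemma~\ref{lem:true} with $\rho=4$ and $\mu=1$, and $\II(H/\sqrt5)\ge I_\theta-t\log5$. We get
\[
 \EE e^{-8J}\le\EE e^{-4J}\le e\sqrt N\,5^{2N}e^{-2nI_\theta}\le e^{5N-2nI_\theta}.
\]
The condition for $d$ fails only if $Z_d^{1/\eta_d}e^{-8T}>1$. By Markov's inequality for the square root, the Cauchy--Schwarz inequality and Lemma~\ref{lem:competitor}, this has probability at most
\[
 \bigl(\EE Z_d^{1/\eta_d}\bigr)^{1/2}\bigl(\EE e^{-8T}\bigr)^{1/2}
 \le\bigl(e^{rn-8rn+5N-2nI_\theta}\bigr)^{1/2}\le e^{-nI_\theta}.
\]
Thus $\PP(\mathcal G^c)\le ne^{-nI_\theta}\le ne^{-nE_\theta(R)}$.

\emph{The competitor probability.} The transmitted word has metric at least $T/(1+\eps)$. Suppose a competitor $X'$ reaches this value through a length $K'\in\mathcal K$, and put $d=\max\{K,K'\}$. Then $\eps_{K'}\ge\eps_d-\eps$, so
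\[
 rn+\overline J_d(X',Y)\ge\frac{1+\eps_d-\eps}{1+\eps}\,T\ge(1+\eps_d-3\eps)T.
\]
In other words, $\overline J_d(X',Y)\ge z_d$, where $z_d=J+(\eps_d-3\eps)T$. Since $z_d\le2T$ and $\eta_d=\eps_d/16$,
\[
 (1-\eta_d)z_d\ge J-3\eps T+\eps_dT/2.
\]
Apply Markov's inequality at fixed $(X,Y)\in\mathcal G$ and sum over at most $n$ values of $d$. The competitor probability is at most
\[
 ne^{-J+3\eps T}=ne^{3\eps rn}e^{-(1-3\eps)J}.
\]
This also covers $J=\infty$, because each $Z_d(Y)$ is almost surely finite.

\emph{Completion.} Let $(\rho,\mu)$ attain~\eqref{eq:E}. We may assume $\rho>0$, since otherwise $E_\theta(R)=0$ and no upper bound on the error is needed. The union bound, $\min\{1,z\}\le z^\rho$ and Jensen's inequality give
\[
 \Pe(D_{\mathcal K},\theta)\le ne^{-nE_\theta(R)}
 +ne^{3\eps rn}M^\rho\bigl(\EE e^{-\rho J}\bigr)^{1-3\eps}.
\]
By Lemma~\ref{lem:true},
\[
 \log\EE e^{-\rho J}\le-n\bigl(E_\theta(R)+\rho R\bigr)+n(L/K)I_\theta+\log(e\sqrt N),
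\]
and $E_\theta(R)+\rho R\le I_\theta$. Therefore
\begin{equation}\label{eq:universal-side}
 -\log\Pe(D_{\mathcal K},\theta)\ge nE_\theta(R)-n(L/K)I_\theta-3\eps n(r+I_\theta)-\log(2en\sqrt N).
\end{equation}
The last terms of~\eqref{eq:ml-side} and~\eqref{eq:universal-side} are at most $C\eps rn$. These two bounds and the optimality of ML prove~\eqref{eq:finite}.

For the second assertion of Theorem~\ref{thm:finite}, take $K=\lceil(L+1)\beta^{-1/4}\rceil$. Then $L/K\le\beta^{1/4}$ and $rK/n\le2\beta^{3/4}$. For small $\beta_0$, this length is admissible and at least $2L$.

For Theorem~\ref{thm:main}, first let $L_n=o(n)$. By~\eqref{eq:EI}, both normalized logarithmic errors differ from $E_{\theta_n}(R)$ by at most $o(1)(1+E_{\theta_n}(R))$. The three lower limits are thus equal, finite or not. In general, replace $H_n$ by $\widetilde H_n$. The squared displacement of the output mean is at most $N\norm{H_n-\widetilde H_n}_\infty^2=o(n)$, so Lemma~\ref{lem:compare} preserves both exponents. By~\eqref{eq:lip}, $E_{\theta_n}(R)$ changes by $o(1)$.\hfill$\square$

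\subsection{One codebook}\label{sec:proof-code}
We use the derandomization scheme of~\cite{fl}, with a weighted infinite net in place of a finite one. For each $L$ with $\beta=r(L+1)/n\le\beta_0$, take a $\beta$-net $\mathcal N_L$ of the $s\times t$ filters of degree at most $L$. Put
\[
 w_F=8\beta n\bigl(\II(F)+r\log(8/\beta)\bigr).
\]
Lemma~\ref{lem:net}, with $q=r$ and $d=L+1$, gives $\sum_{F\in\mathcal N_L}e^{-w_F}\le1$. By Markov's inequality and the union bound, with probability at least $1-1/n$,
\[
 P_e(\mathcal C,D_*,F)\le n^2e^{w_F}\Pe(D_*,F)\qquad\text{for all such $L$ and all }F\in\mathcal N_L.
\]
Given $H$ of memory $L$, choose $F\in\mathcal N_L$ within distance $\beta$. Lemma~\ref{lem:compare} with $\nu=1/\beta$ gives
\[
 P_e(\mathcal C,D_*,H)\le e^{\beta N}P_e(\mathcal C,D_*,F)^{1-\beta}.
\]
By~\eqref{eq:lip}, passing from $H$ to $F$ changes $I_\theta$ and $E_\theta(R)$ by at most $r\beta$. Apply Theorem~\ref{thm:finite} to $F$. In view of~\eqref{eq:EI}, each additional loss in the exponent is at most $C\beta^{1/4}(r+I_\theta)$. The statement about sequences follows as in the proof of Theorem~\ref{thm:main}.\hfill$\square$

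\subsection{Colored noise}\label{sec:proof-color}
Fix $\gamma>0$. Approximate $\Sigma^{1/2}$ and $\Sigma^{-1/2}$ uniformly by trigonometric polynomials, rescale them slightly, and delay them to make them causal. This gives filters $F,A$ of a fixed degree $L_0$ with
\[
 e^{-\gamma}FF^*\preceq\Sigma\preceq FF^*,\qquad e^{-\gamma}I\preceq A\Sigma A^*\preceq I.
\]
Put $L'=L+L_0$ and $\widetilde H=A\mathsf H$, where $\mathsf H$ is the unwhitened response.

The noise density is at most $e^{\gamma ns}$ times that of white noise filtered cyclically by $F$. For the latter noise, $Y_\tau$ is a linear function of $v_{\tau-L'},\ldots,v_\tau$. This is the only property of the channel used in Lemma~\ref{lem:competitor}. That lemma thus holds for $d\ge L'$ with an extra factor $e^{\gamma ns}$.

Next filter the output by $A$. The $K-L'$ most recent filtered samples of a window are linear functions of $\mathbf y_\tau$, so~\eqref{eq:pathwise} holds with $\widetilde H$, $L'$ and the filtered noise. That noise has density at most $e^{\gamma ns}$ times the standard one. Hence Lemma~\ref{lem:true} holds for $\widetilde H$ with the same extra factor. The argument of Section~\ref{sec:proof-main} now gives
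\[
 \underline E(D_*,\theta)\ge\liminf_nE_{\widetilde H_n}(R)-\gamma s.
\]
Finally, $\mathsf H^*\Sigma^{-1}\mathsf H\preceq e^\gamma\widetilde H^*\widetilde H$. Lemma~\ref{lem:ml} and~\eqref{eq:circulant} give $\underline E(\ML,\theta)\le\liminf_nE_{\widetilde H_n}(R)+\gamma t$. Let $\gamma\downarrow0$ and use the optimality of ML.\hfill$\square$

\section{Linear Memory and Comparison with Other Decoders}\label{sec:other}
\subsection{Linear memory}\label{sec:converse}
Let $d=\lfloor\alpha n\rfloor$, let $S$ be a large constant, and put $R=(1-\alpha/2)\log S$. Draw $d$ independent $\CN(0,S/d)$ taps from the first transmit antenna to the first receive antenna. Set all other entries to zero.

The first output antenna has mean energy $n(1+S)$. Given $X$, its DFT is Gaussian with covariance $I+(Sn/d)\Xi VV^*\Xi^*$. Here $\Xi$ is the diagonal matrix of DFT coefficients $\widehat X_k$ of the first input antenna, and $V$ is the $n\times d$ isometry with entries $n^{-1/2}e^{-\mathrm i\ell\omega_k}$. Jensen's inequality, as in the proof of~\eqref{eq:szego}, bounds the log-determinant of this covariance from below by
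\[
 \log\det(S\,V^*\Xi^*\Xi V)\ge d\log S+\frac dn\sum_k\log|\widehat X_k|^2.
\]
The density of $|\widehat X_k|^2$ is at most one, so $\EE\log|\widehat X_k|^2\ge-1$. For large $n$, the mutual information between $X$ and $Y$ is therefore at most
\[
 n\log(1+S)-d\log S+d\le n\bigl[(1-\alpha)\log S+2\bigr].
\]
If $S$ is large, Fano's inequality shows that the error of $D$, averaged over the taps, is at least $\alpha/2$.

Put $\mathcal I=\log\det(I+\mathbf H^*\mathbf H)$. At each frequency the squared gain is exponential with mean $S$, so $\EE(n\log S-\mathcal I)^+\le n$. By Markov's inequality, $\mathcal I\ge n(\log S-4/\alpha)$ with probability at least $1-\alpha/4$. Some channel thus satisfies this bound and has $\Pe(D,\theta)\ge\alpha/4$.

For that channel, $\Pe(\ML)\le M\,\EE e^{-\norm{\mathbf H(X-X')}^2/4}$. Diagonalize $\mathbf H^*\mathbf H$ and discard the coordinate with the smallest eigenvalue. The other $N-1$ coordinates of $X'$ are uniform on a ball of radius $\sqrt N$, and their density is at most $e^N$ times the standard Gaussian density. Under the Gaussian law, an eigenvalue $g$ contributes a factor of at most $4/(1+g)$. Hence
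\[
 \Pe(\ML)\le M(4e)^Ne^{-(1-1/N)\mathcal I}.
\]
The ML exponent is at least $(\alpha/2)\log S-4/\alpha-t\log(4e)$, which is positive for large $S$.\hfill$\square$

\subsection{The frequency-block decoder}\label{sec:blocks}
As in~\cite{ef}, replace $H$ in block $i$ by its value $H_i$ at one frequency of the block. The squared displacement is $O(N\norm{H'}_\infty^2/B^2)=o(n)$. By Lemma~\ref{lem:compare}, it suffices to treat this block channel. Put
\[
 \widehat J=-\sum_i(m_i-r)\log\det(\widehat R_i/m_i),\qquad b=trB=o(n).
\]

Fix an output whose blocks have full row rank, as they do almost surely. For a standard Gaussian word $G$, the $\widehat R_i$ are independent complex Wishart matrices with $m_i-s$ degrees of freedom. Each determinant is a product of independent gamma variables of shapes $m_i-s-j$, $0\le j<t$~\cite{goodman}. By Stirling's formula and $\sum_i\log m_i=o(n)$,
\[
 \EE e^{\widehat J(G,y)}=\prod_i\prod_{j=0}^{t-1}
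 \frac{m_i^{m_i-r}\,\Gamma(t-j)}{\Gamma(m_i-s-j)}=e^{N+o(n)}.
\]
Let $X'=\sqrt N\,G/\norm G$, which is independent of $\norm G$. Homogeneity gives $e^{\widehat J(G,y)}=(\norm G^2/N)^{b-N}e^{\widehat J(X',y)}$. The first factor has mean $N^{N-b}\Gamma(b)/\Gamma(N)=e^{N+o(n)}$. Thus $\EE e^{\widehat J(X',y)}=e^{o(n)}$, independently of $y$. Markov's inequality now gives, for $0\le\rho\le1$,
\[
 \Pe(D_J)\le e^{o(n)}M^\rho\,\EE e^{-\rho\widehat J(X,Y)}.
\]

Apply~\eqref{eq:isometry} at each frequency, with $H_i$ in place of $\mathcal H$ and $\Lambda_i=\mu I+\sigma H_i^*H_i$. This gives $\sum_i\tr(\Lambda_i\widehat R_i)\le\xi^*\Pi\xi$ for a projection $\Pi$ of rank $N$. For $\sigma\le\mu\le1$, the argument for~\eqref{eq:pathwise} yields
\[
 -\widehat J(X,Y)\le\xi^*\Pi\xi-N-N\log\mu+b
 -\sum_i(m_i-r)\log\det\Bigl(I+\frac\sigma\mu H_i^*H_i\Bigr).
\]
Let $\mathcal E$ be~\eqref{eq:calE} for the block channel. As in~\eqref{eq:EI}, $\sum_im_i\log\det(I+H_i^*H_i)\le2(\mathcal E+nR)$. Since $\min_im_i\to\infty$, Lemma~\ref{lem:moment} gives $\Pe(D_J)\le\exp\{-\mathcal E+o(n+\mathcal E)\}$. Lemma~\ref{lem:ml} and the optimality of ML complete the proof.\hfill$\square$

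\subsection{The generalized likelihood-ratio decoder}\label{sec:glrt}
Under the tilted law that governs ML errors, the least-squares filter differs from $H$. We use this to find competitors that defeat the GLRT at a lower cost.

\emph{The tilted law.} For $\rho\in[0,1]$, put
\[
 \lambda=\mu+\sigma|H|^2,\qquad S=\lambda/\mu,\qquad p=\frac\sigma\mu+\frac{1-\sigma}\lambda,
\]
where $\mu\in[\sigma,1]$ is the unique solution of $\avg p=1$. It is continuous in $\rho$. Put $\mathsf D_\rho=(1+\rho)(1-\mu)+\log\mu$ and $\mathsf J_\rho=\avg{\log\lambda}$. Then $\mathsf J_0=I_\theta>R$, and by~\eqref{eq:E},
\begin{equation}\label{eq:DJ}
 \mathsf D_\rho+\rho(\mathsf J_\rho-R)\le E_\theta(R).
\end{equation}
For continuous functions $a(\omega)\in\CC$ and $v(\omega)>0$, and a filter $F$ of degree at most $L'$, define
\[
 j_\rho(a,v)=\log\avg{|a|^2S+v}-\avg{\log v},\qquad
 \Delta_\rho(a,v,F)=\avg{|1-Fa|^2S+|F|^2v}.
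\]
Let $a_0=\sigma\overline H/\lambda$ and $v_0=1/\lambda$. Then $|a_0|^2S+v_0=p$, so $j_\rho(a_0,v_0)=\mathsf J_\rho$. Let $\Delta_\rho^\circ=\min_F\Delta_\rho(a_0,v_0,F)$. This quadratic problem is positive definite because $p\ge1/2$, so $\Delta_\rho^\circ$ is continuous in $\rho$.

Use the law $\widetilde P$ of Appendix~\ref{app:ml} in DFT coordinates, with $h_k=H(\omega_k)$ and the present $\mu$. By the law of large numbers and the convergence of Riemann sums, its normalized log-likelihood ratio against the true law tends to $\mathsf D_\rho$ in $\widetilde P$-probability. The finitely many coefficients of the quadratic problem~\eqref{eq:glrt} also converge, so $\Delta(X,Y)\to\Delta_\rho^\circ$.

\emph{A lower bound on the error.} We claim that $\Delta_\rho(a,v,F)<\Delta_\rho^\circ$ implies
\begin{equation}\label{eq:glrt-bound}
 \limsup_n-\frac1n\log\Pe(\mathrm{GLRT})\le\mathsf D_\rho+\bigl(j_\rho(a,v)-R\bigr)^+.
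\end{equation}
The metric~\eqref{eq:glrt} is invariant under scaling of $x$. We may thus take the competitor to be white Gaussian with variance $\avg{|a|^2S+v}$. Compare this law with the one in which, given $Y$, the $\widehat X'_k$ are independent $\CN(a(\omega_k)\widehat Y_k,v(\omega_k))$. Under the latter law and $\widetilde P$, with probability tending to one, the log-likelihood ratio is $n(j_\rho(a,v)+o(1))$ and
\[
 \Delta(X',Y)\le\Delta_\rho(a,v,F)+o(1)<\Delta(X,Y).
\]
Hence the competitor probability is at least $e^{-nj_\rho(a,v)-o(n)}$ on a set of pairs $(x,y)$ whose $\widetilde P$-probability tends to one. This set has true probability at least $e^{-n\mathsf D_\rho-o(n)}$. Since $1-(1-z)^{M-1}\ge\frac14\min\{1,Mz\}$, the claim follows.

\emph{A cheaper competitor.} Fix $\rho>0$ and let $F$ attain $\Delta_\rho^\circ$. At $(a_0,v_0)$, the functional derivatives with respect to $v$ and $\overline a$ are
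\[
 \partial_vj_\rho=1-\lambda,\quad \partial_{\overline a}j_\rho=a_0S,\qquad
 \partial_v\Delta_\rho=|F|^2,\quad \partial_{\overline a}\Delta_\rho=(|F|^2a_0-\overline F)S.
\]
The differential of $j_\rho$ is nonzero. Suppose that the differential of $\Delta_\rho$ is a real multiple $\kappa$ of it. Then $|F|^2=\kappa(1-\lambda)$ and $\overline F=-\kappa\lambda a_0$. Thus $F=cH$ with $c=-\kappa\sigma$, and
\[
 (c^2-c)|H|^2=\kappa(1-\mu).
\]
Since $H$ has two nonzero taps, $|H|$ is not constant. Therefore $c\in\{0,1\}$. On the other hand, $F=cH$ must be optimal among the real multiples of $H$, which gives
\[
 c=\frac{(\sigma/\mu)\avg{|H|^2}}{\avg{p|H|^2}}\in(0,1),
\]
because $p>\sigma/\mu$. This is a contradiction, so the two differentials are linearly independent. A small step in a direction where both are negative gives $(a,v)$ with
\begin{equation}\label{eq:cheaper}
 j_\rho(a,v)<\mathsf J_\rho,\qquad \Delta_\rho(a,v,F)<\Delta_\rho^\circ.
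\end{equation}

\emph{Completion.} If $\mathsf J_1>R$, take $\rho=1$. The right side of~\eqref{eq:glrt-bound} is then less than $\mathsf D_1+\mathsf J_1-R\le E_\theta(R)$.

Otherwise let $\rho_*\in(0,1]$ be the smallest solution of $\mathsf J_\rho=R$, and choose $(a,v,F)$ satisfying~\eqref{eq:cheaper} at $\rho_*$. For $\rho>0$ slightly below $\rho_*$, continuity gives $j_\rho(a,v)<R$ and $\Delta_\rho(a,v,F)<\Delta_\rho^\circ$, while $\mathsf J_\rho>R$. By~\eqref{eq:glrt-bound} and~\eqref{eq:DJ}, the GLRT exponent is at most $\mathsf D_\rho<E_\theta(R)$. Theorem~\ref{thm:main} identifies $E_\theta(R)$ with the ML exponent.\hfill$\square$

\section{Discussion}\label{sec:discussion}
\subsection{Unbounded gains and growing arrays}
Consider the scalar channel
\[
 H(\omega)=e^{L^{1/3}/2}\Bigl(\frac{1+e^{-\mathrm i\omega}}2\Bigr)^L,\qquad L=\lfloor n^{9/10}\rfloor.
\]
Under the substitution $\omega=2L^{-1/3}u$, the function $L^{-1/3}\log(1+c|H|^2)$ tends to $(1-u^2)^+$ for each $c>0$. Dominated convergence gives $\II(\sqrt c\,H)\to4/(3\pi)$. By Theorem~\ref{thm:main}, both ML and $D_*$ have the finite exponent $(4/(3\pi)-R)^+$. Here $\norm{H'}_\infty$ exceeds every power of $n$, so no frequency partition meets the conditions of~\cite{ef}. Moreover, the number of taps times the logarithm of the signal-to-noise ratio has order $n^{6/5}$. A loss of that size would overwhelm the exponent.

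The constants in Theorem~\ref{thm:finite} do not depend on the antenna numbers. If rates and exponents are normalized by $n(t+s)$, universality therefore holds for growing arrays whenever $(t+s)(L+1)=o(n)$.

\subsection{Computational cost}
One score $J_K$ requires a least-squares fit and a determinant, or $O(n(rK)^2)$ arithmetic operations. Thus $D_*$ has polynomial cost per candidate and involves no search over channels. The block decoder $D_J$ is cheaper, and Theorem~\ref{thm:blocks} makes it available, with a suitable $B$, whenever $\norm{H_n'}_\infty=o(n)$.

\subsection{Limitations}
The benchmark throughout is ML decoding of the total-energy spherical ensemble. We have not treated the prescribed-energy ensembles of~\cite{ef}. The power $1/4$ in Theorem~\ref{thm:finite} has not been optimized. Theorem~\ref{thm:converse} excludes universality for linear memory at fixed antenna numbers, but it does not determine the best exponent that an uninformed decoder can attain there.

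\appendices
\section{The ML Lower Bound}\label{app:ml}
\begin{proof}[Proof of Lemma~\ref{lem:ml}]
The prior is unitarily invariant, and outputs that consist of noise alone do not affect ML. We may therefore assume $Y_j=h_jX_j+W_j$ for $1\le j\le N$.

\emph{The tilted law.} For $\rho\in[0,1]$ and $\mu\in[\sigma,1]$, put $\lambda_j=\mu+\sigma|h_j|^2$. Define independent Gaussian pairs by
\[
 \widetilde Y_j\sim\CN(0,\lambda_j/\mu),\qquad
 G_j\mid\widetilde Y_j\sim\CN\bigl(\sigma\overline h_j\widetilde Y_j/\lambda_j,\ 1/\lambda_j\bigr).
\]
Direct calculation gives
\[
 p_j:=\EE|G_j|^2=\frac\sigma\mu+\frac{1-\sigma}{\lambda_j}\in[\tfrac12,2],\qquad
 b_j:=\EE|\widetilde Y_j-h_jG_j|^2=\frac{\mu+|h_j|^2}{\lambda_j}\le2,
\]
and $\mu p_j+\sigma b_j=1+\sigma$. The sum $\sum_jp_j$ is strictly decreasing in $\mu$. It is at least $N$ at $\mu=\sigma$ and at most $N$ at $\mu=1$. Let $\mu=\mu(\rho)$ be the unique value for which it equals $N$. This value is continuous in $\rho$, and it gives $\sum_jb_j=N+N(1+\rho)(1-\mu)$. Put
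\[
 \mathcal D=N(1+\rho)(1-\mu)+N\log\mu,\qquad \mathcal J=\sum_j\log\lambda_j.
\]
The expression maximized in~\eqref{eq:calE} equals $\mathcal D+\rho(\mathcal J-\log M)$. Choose $\rho=0$ if $\mathcal J\le\log M$ there. Otherwise choose $\rho=1$ if $\mathcal J\ge\log M$ there. In the remaining case, choose $\rho$ with $\mathcal J=\log M$. In each case
\begin{equation}\label{eq:choice}
 \mathcal D+(\mathcal J-\log M)^+\le\mathcal E.
\end{equation}

Write $\widetilde Y_j=\kappa_jG_j+\sqrt{\nu_j}\,Z_j$, with $Z$ standard Gaussian and independent of $G$. Each pair has covariance determinant $p_j\nu_j=1/\mu$. Let $\zeta=\sqrt N/\norm G$, and let $\widetilde P$ be the law of
\[
 X=\zeta G,\qquad Y_j=\kappa_jX_j+\sqrt{\nu_j}\,Z_j.
\]
Integrating out $\norm G$ shows that its density relative to $Q\times\text{Lebesgue}$ is
\[
 \widetilde f(X,Y)=(\mu/\pi)^N\Bigl(\frac1N\sum_j|X_j|^2/p_j\Bigr)^{-N}e^{-\norm Z^2}.
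\]
Let $w(y\mid x)$ be the channel density and $f_0$ the density of $\widetilde Y$.

\emph{Concentration.} Consider the seven vectors with coordinates
\[
 G_j,\quad \frac{G_j}{\sqrt{p_j}},\quad Z_j,\quad \widetilde Y_j-h_jG_j,\quad
 \sqrt{\frac\mu{\lambda_j}}\,\widetilde Y_j,\quad (\kappa_j-h_j)G_j,\quad
 \sqrt{\frac\mu{\lambda_j}}\,\kappa_jG_j.
\]
Each has independent Gaussian coordinates of variance at most $2$. By Chebyshev's inequality, with probability at least $1/2$ all their squared norms lie within $C\sqrt N$ of their means. On this event $|\zeta-1|\le C/\sqrt N$. Replacing $(G,\widetilde Y)$ by $(X,Y)$ adds $\zeta-1$ times the sixth vector to the fourth, and $\zeta-1$ times the seventh to the fifth. It also multiplies the second by $\zeta$. These three squared norms change by at most $C\sqrt N$.

There is thus a set $\mathcal T$ of pairs $(x,y)$ with $\widetilde P(\mathcal T)\ge1/2$ on which
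\[
 \Bigl|\log\frac{\widetilde f}{w}-\mathcal D\Bigr|\le C\sqrt N,\qquad
 \Bigl|\log\frac{\widetilde f}{f_0}-\mathcal J\Bigr|\le C\sqrt N.
\]
In particular, its sections $\mathcal T_y$ satisfy $\int Q(\mathcal T_y)f_0(y)\,dy\ge\frac12e^{-\mathcal J-C\sqrt N}$.

\emph{Counting errors.} At a fixed $y$, the number of codewords in $\mathcal T_y$ is binomial with parameters $M$ and $Q(\mathcal T_y)$. All but at most one of them are decoded incorrectly. Put
\[
 \psi(z)=\EE(\mathrm{Bin}(M,z)-1)^+=Mz-1+(1-z)^M.
\]
This function is increasing and convex. Its derivative is $M(1-(1-z)^{M-1})\ge\frac M4\min\{1,Mz\}$, so $\psi(z)\ge\frac18Mz\min\{1,Mz\}$. By Jensen's inequality,
\[
 \Pe(\ML)\ge\frac{e^{\mathcal J-\mathcal D-C\sqrt N}}M\int\psi\bigl(Q(\mathcal T_y)\bigr)f_0(y)\,dy
 \ge\exp\bigl\{-\mathcal D-(\mathcal J-\log M)^+-C\sqrt N\bigr\}.
\]
Now use~\eqref{eq:choice}.
\end{proof}

\end{document}
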